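\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Pl}[1]{\mathcal{P}_{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cls}{\mathfrak{A}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Pc}{\mathsf{Pc}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\pref}{\sqsubseteq}

\title{One-to-Two-Player Lifts Without the Product of Memories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Consider zero-sum games on finite graphs, and suppose that each player has a memory skeleton that suffices to play optimally in its own one-player games. Bouyer, Oualhadj, Randour and Vandenhove proved that the product of the two skeletons then suffices in two-player games. We show that a player can do without the skeleton of the opponent, which is best possible. First, in deterministic games, this holds for all preference relations and all skeletons. Second, in stochastic games, it holds for all preference relations, provided that the opponent's skeleton does no modular counting beyond that of the player's own. Third, for $\omega$-regular objectives, no assumption on the opponent is needed in either setting: a skeleton suffices for a player in two-player games if and only if it does in one-player games. This proves the lift conjectured by Vandenhove and extends it to stochastic games.
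\end{abstract}

\section{Introduction}

In reactive synthesis, a controller is obtained as a strategy in a game against the environment. The game takes place on a finite graph, the \emph{arena}, whose transitions emit colors and may be random. A \emph{preference relation} ranks the resulting distributions on sequences of colors. We consider turn-based zero-sum games of this kind, both stochastic and deterministic.

\paragraph{Strategy complexity.}
The size of a controller depends on how much it has to remember. A \emph{memory skeleton} is an automaton that reads colors. It \emph{suffices} for a player if, in every arena, the player has a pure optimal strategy that looks only at the current states of the arena and of the skeleton. Finding such a skeleton is usually much easier when the opponent has no choices, that is, in graphs or in Markov decision processes.

\paragraph{One-to-two-player lifts.}
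Gimbert and Zielonka proved that if both players have pure memoryless optimal strategies in their one-player games, then they have them in two-player games, in the deterministic~\cite{GZ05} and the stochastic setting~\cite{GZ09}. This was extended to skeletons in~\cite{BLORV22} for deterministic games and in~\cite{BORV23} for stochastic games: if $\M_1$ and $\M_2$ suffice for the two players in their one-player games, then the product $\M_1\otimes\M_2$ suffices for both in two-player games. Kozachinskiy~\cite{Koz22a} allowed the skeletons to grow sublinearly with the arena in the deterministic case. Dantam and Mayr~\cite{DM26} showed that such lifts fail badly for randomized strategies.

\paragraph{The cost of the product.}
These results charge each player for the memory of the other. For a Rabin objective, the first player is memoryless, while the memory of the opponent grows with the number of pairs. The lift only gives the larger bound for both. One cannot simply forget about the opponent, since a player may be memoryless in one-player games and need memory in two-player games~\cite{Koz22b}.

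Bounds for a single player are known for special classes of objectives. Gimbert and Kelmendi~\cite{GK23} treat shift-invariant submixing payoffs in stochastic games. Casares and Ohlmann~\cite{CO24} prove a one-sided lift for \emph{memoryless} strategies and $\omega$-regular objectives in \emph{deterministic} games. Vandenhove~\cite[Conjecture~9.1.2]{Van23} conjectured that this holds for every skeleton. The question is left open in~\cite{CO25}, where the analogue for memories that read edges instead of colors is refuted.

\paragraph{Contributions.}
We remove the product from the lift of~\cite{BORV23}. If $\M_1$ and $\M_2$ suffice in one-player games, then $\M_1$ alone suffices for the first player in two-player games (Theorem~\ref{thm:main}):
\begin{itemize}
\item in deterministic games, with no further assumption;
\item in stochastic games, if $\M_2$ is \emph{aperiodic over} $\M_1$ (Definition~\ref{def:aper}), which is the case whenever $\M_2$ is counter-free.
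\end{itemize}
The preference relation is arbitrary. The bound is exact, because one-player games are particular two-player games. We do not know whether aperiodicity can be dropped in the stochastic case.

The proof does not use the edge induction of earlier lifts, except through their conclusion. It saturates an optimal strategy until its states become totally ordered, a scheme that comes from the theory of universal graphs~\cite{CF19,Ohl23,CO25}. There, totality is derived from an assumption on two-player games. Our main work is to derive it from one-player games, in the presence of randomness.

\paragraph{Applicability.}
For $\omega$-regular objectives, all assumptions on the opponent turn out to be automatic. A skeleton therefore suffices for a player in two-player stochastic (resp.\ deterministic) games if and only if it does in one-player stochastic (resp.\ deterministic) games (Theorem~\ref{thm:reg}). The deterministic statement is Vandenhove's conjectured lift on finite arenas. To our knowledge, the stochastic statement is new even for memoryless strategies. It yields a closure under union in stochastic games (Corollary~\ref{cor:union}).

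\paragraph{Outline.}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:rules} develops the saturation, and Section~\ref{sec:lift} proves the lift. Section~\ref{sec:reg} treats $\omega$-regular objectives.

\section{Preliminaries}\label{sec:prelim}

We work in the model of~\cite{BORV23}, over a set $C$ of colors.

\paragraph{Arenas.}
An \emph{arena} has a finite set $S=S_1\uplus S_2$ of states, where $S_i$ belongs to player $\Pl{i}$, and a nonempty set of initial states. Each state $s$ has a finite nonempty set $A(s)$ of actions. Action $a$ emits the color $\col(s,a)$ and moves according to a distribution $\delta(s,a)$ on $S$. Unreachable states are ignored. The arena is \emph{deterministic} if all these distributions are Dirac. It is a \emph{one-player arena of $\Pl{i}$} if the other player has a single action in each of its states. Throughout, $\cls$ is either the class of all deterministic arenas or the class of all (stochastic) arenas.

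\paragraph{Memory.}
A \emph{skeleton} is a complete deterministic automaton over $C$, without acceptance condition, in which each finite set of colors reaches finitely many states from the initial one. We write $m\cdot w$ for the state reached from $m$ by the word $w$. The product $\M_1\otimes\M_2$ runs two skeletons in parallel.

\begin{defi}[Relative aperiodicity]\label{def:aper}
Skeleton $\M_2$ is \emph{aperiodic over} $\M_1$ if, for every reachable state $(n,m)$ of $\M_1\otimes\M_2$, every word $w$ and every $j\ge1$,
\[
n\cdot w=n\ \text{ and }\ m\cdot w^j=m\quad\text{imply}\quad m\cdot w=m.
\]
\end{defi}

An automaton is \emph{counter-free} if $m\cdot w^j=m$ always implies $m\cdot w=m$. A counter-free skeleton is aperiodic over every skeleton.

\paragraph{Strategies.}
A strategy maps histories to distributions on available actions. It is \emph{pure} if it does not randomize. A pure strategy is \emph{based on} $\M$ if its action depends only on the current state and on the state of $\M$ after the colors seen so far. A \emph{type} $\X\in\{\mathsf{P},\mathsf{G}\}$ specifies whether the players range over pure or general strategies. A state $s$ and two strategies induce an \emph{outcome} $\Pc_s^{\sigma,\tau}$, a distribution on $C^\omega$.

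\paragraph{Optimality of strategies.}
A \emph{preference relation} $\pref$ is a total preorder on distributions on $C^\omega$. Player $\Pl1$ prefers larger outcomes and $\Pl2$ smaller ones. All strategies in this paragraph have type $\X$. A strategy $\sigma$ of $\Pl1$ is \emph{$\X$-optimal} if for every initial state $s$ and all $\sigma',\tau$, there is $\tau'$ with $\Pc_s^{\sigma',\tau'}\pref\Pc_s^{\sigma,\tau}$. The definition for $\Pl2$ is symmetric. A pair $(\sigma,\tau)$ is an \emph{$\X$-equilibrium} if
\[
\Pc_s^{\sigma',\tau}\pref\Pc_s^{\sigma,\tau}\pref\Pc_s^{\sigma,\tau'}
\]
for all initial states $s$ and all $\sigma',\tau'$. Both strategies are then $\X$-optimal. A strategy is \emph{$\X$-subgame perfect} if after every history it is $\X$-optimal in the remaining game, where outcomes are compared with the colors of the history prepended.

A skeleton $\M$ \emph{suffices} for $\Pl{i}$ in a class of arenas if, in each of them, $\Pl{i}$ has a pure $\X$-optimal strategy based on $\M$. A single strategy must be optimal from all initial states. We use two known results.

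\begin{thm}[{\cite[Theorems 4.1 and 3.7]{BORV23}}]\label{thm:known}
\leavevmode
\begin{enumerate}
\item If, for $i=1,2$, skeleton $\M_i$ suffices for $\Pl{i}$ in its one-player arenas of $\cls$, then every arena of $\cls$ has an $\X$-equilibrium of pure strategies based on $\M_1\otimes\M_2$.
\item If $\M$ suffices for $\Pl1$ in $\cls$, or in its one-player arenas of $\cls$, then in the same arenas $\Pl1$ has pure $\X$-subgame perfect strategies based on $\M$.
\end{enumerate}
\end{thm}

\section{Rules and refutations}\label{sec:rules}

In this section and the next, we fix $\pref$, $\X$, $\cls$, and skeletons $\M_1,\M_2$ that suffice for the respective players in their one-player arenas of $\cls$. We also fix an arena of $\cls$. Let $M$ be the finite set of states of $\M_1\otimes\M_2$ that are reachable with the colors of this arena, and let $m_0$ be the initial one. A \emph{fiber} is the set of all elements of $M$ with a given first component. Let $(\sigma^*,\tau^*)$ be an equilibrium given by Theorem~\ref{thm:known}, and let $\mu_s$ be its outcome from the initial state $s$.

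We describe fragments of plays by trees, which are plugged together at \emph{ports}. A port $o$ has a \emph{location} in $S$ and a nonempty \emph{range} $I_o$ contained in a fiber. The range contains the memory states that may occur at the port. We start with:
\begin{itemize}
\item an \emph{initial port} $\iota_s$ for each initial state $s$, with location $s$ and range $\{m_0\}$;
\item a \emph{main port} $(s,m)$ for each $s\in S$ and $m\in M$, with location $s$, whose range is the \emph{whole} fiber of $m$.
\end{itemize}

\begin{defi}[Trees and rules]
In a \emph{tree}, each node is located at a state. An inner node at $s$ carries an action $a\in A(s)$, has color $\col(s,a)$, and has one child at each state in the support of $\delta(s,a)$. A leaf at $s$ carries a non-initial port located at $s$; an \emph{$o$-leaf} is a leaf with port $o$. All trees are \emph{regular}: they may be infinite, but have finitely many distinct subtrees.

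A \emph{rule} $o\to T$ consists of a port $o$, its \emph{source}, and a tree $T$ rooted at the location of $o$, such that $I_o\cdot w\subseteq I_{o'}$ whenever a branch with colors $w$ ends in an $o'$-leaf. The \emph{effect} of this leaf is the map $f\colon m\mapsto m\cdot w$ on $I_o$, and its \emph{class} is $(o',f)$. The rule is \emph{trivial} if $T$ is a single leaf.
\end{defi}

A tree without leaves is a Markov chain and has an outcome. If it is rooted at an initial state $s$, we call it \emph{good} when this outcome is at least $\mu_s$ for $\pref$, and \emph{bad} otherwise. When a port $o$ is understood, $T[U]$ is $T$ with $U$ substituted for all its $o$-leaves. If $T$ is not a single $o$-leaf, then $T^\omega$ is the tree satisfying $T^\omega=T[T^\omega]$.

\begin{defi}[Derivations and refutations]
A \emph{derivation} is a finite set of \emph{vertices}, each labeled by a rule, together with \emph{links} that send some leaves of these rules to vertices. An $o$-leaf can only be linked to a vertex with source $o$. Each tree must remain regular when the links are written on its leaves, and no cycle of links may consist of trivial rules only.

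Substituting repeatedly along the links gives, from each vertex, a rule called its \emph{unfolding}. To unfold \emph{up to} a set of vertices means to ignore the links into that set.

A \emph{refutation} is a derivation in which all leaves are linked, with a \emph{root} vertex whose source is initial and whose unfolding is bad. A set of rules is \emph{safe} if no refutation uses only rules from it.
\end{defi}

We will often replace the rule of a vertex by a partial unfolding, keeping the inherited links. This does not change the full unfoldings.

Let $\K_0$ consist of the trivial rules $\iota_s\to(s,m_0)$ and the following one-step rules. For a main port $(s,m)$, take $a=\sigma^*(s,m)$ if $s\in S_1$, and any $a\in A(s)$ if $s\in S_2$. The rule has source $(s,m)$, a root carrying $a$, and the leaves $(s',m\cdot\col(s,a))$. The unfolding of a refutation over $\K_0$ would be a play of $\sigma^*$ against a pure strategy. Hence $\K_0$ is safe.

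\begin{lem}[Saturation]\label{lem:sat}
There are a well-ordered set of ports, containing the initial and main ports and in which the initial ports come first, and a maximal safe set $\K\supseteq\K_0$ of rules over these ports, with the following properties.
\begin{enumerate}
\item[\textup{(Closure)}] All unfoldings of derivations over $\K$ are in $\K$. So are the trivial rules $o\to o$.
\item[\textup{(Cut)}] Let $o\to T$ be in $\K$. The $o$-leaves whose effect is not a permutation of $I_o$ can all be relabeled by ports $o'<o$ with $(o'\to o)\in\K$, in such a way that the resulting rule is in $\K$.
\end{enumerate}
\end{lem}

\begin{proof}
Refutations are finite, so by Zorn's lemma every safe set extends to a maximal one. Let $Q_1$ be the set of initial and main ports, and $\K_1\supseteq\K_0$ a maximal safe set over $Q_1$.

Given $Q_i$ and $\K_i$, form $Q_{i+1}$ by adding a port $(o,J,i)$ for each $o\in Q_i$ and $\emptyset\ne J\subsetneq I_o$. It has range $J$ and the location of $o$. Add to $\K_i$ the trivial rules $(o,J,i)\to o$. For each $o\to T$ in $\K_i$, also add the rule in which every $o$-leaf whose effect has an image $J\ne I_o$ is relabeled $(o,J,i)$. The enlarged set is safe: renaming $(o,J,i)$ to $o$ and bypassing the new trivial rules turns a refutation into one over $\K_i$. Extend it to a maximal safe set $\K_{i+1}$ over $Q_{i+1}$.

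The union $\K$ of the $\K_i$ is safe. It is maximal, because a rule mentions finitely many ports. Put the initial ports first, order the others by the size of their range, and break ties by a fixed enumeration. Then (Cut) holds.

For (Closure), let $r$ be an unfolding of a derivation $D$ over $\K$. In a refutation, a vertex labeled $r$ can be replaced by finitely many copies of the vertices of $D$, one for each subtree of its linked tree at which that vertex is substituted. So $\K\cup\{r\}$ is safe, and $r\in\K$. Vertices labeled $o\to o$ can be bypassed.
\end{proof}

We fix such a set $\K$ and call its rules \emph{legal}. By maximality, each illegal rule occurs in a refutation whose other rules are legal.

The next lemma expresses the assumption on $\Pl2$: the links of a refutation can be made to depend only on the memory state.

\begin{lem}[Uniform refutations]\label{lem:unif}
From any refutation one obtains a refutation that uses no new rule and has the following form. Each vertex $v$ with source $o$ has a memory state $m_v\in I_o$. For each source $o$ and each $m\in I_o$, there is a distinguished vertex $\langle o,m\rangle$ with source $o$ and memory state $m$. If the rule of $v$ is non-trivial, its leaves of class $(o',f)$ are linked to $\langle o',f(m_v)\rangle$.
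\end{lem}

The proof applies the assumption to a one-player arena built from the refutation. It is given in Appendix~\ref{app:unif}.

\section{The lift without product}\label{sec:lift}

\begin{thm}[Lift without product]\label{thm:main}
Let $\pref$ be a preference relation, $\X\in\{\mathsf P,\mathsf G\}$, and $\cls$ the class of all deterministic or of all stochastic arenas. Let $\M_1$ and $\M_2$ be skeletons such that
\begin{itemize}
\item for $i=1,2$, skeleton $\M_i$ suffices for $\Pl{i}$ in its one-player arenas of $\cls$;
\item in the stochastic case, $\M_2$ is aperiodic over $\M_1$.
\end{itemize}
Then, in every arena of $\cls$, player $\Pl1$ has a pure $\X$-optimal, and even $\X$-subgame perfect, strategy based on $\M_1$.

In the deterministic case, or if each skeleton is aperiodic over the other, every arena of $\cls$ has an $\X$-equilibrium in which each $\Pl{i}$ plays a pure strategy based on $\M_i$.
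\end{thm}

\subsection{Proof scheme}

Take two main ports $p,q$ with the same location and range. We want to show that one of them admits all the moves of the other. Player $\Pl1$ can then play as in the most constrained port, and so ignore $\M_2$.

If this fails, there is a refutation in which a move of $q$ is used at $p$, and another in which a move of $p$ is used at $q$. Suppose that the first uses its illegal move at a \emph{single vertex}. Then the two refutations can be plugged into each other to contradict the assumption on $\Pl1$. The difficulty is to get down to a single vertex, and this is where we use the assumption on $\Pl2$.

\begin{defi}[Critical rules and simple refutations]
A rule $o\to T$ is a \emph{petal} if all its leaves carry ports $\le o$. It is \emph{descending} if they all carry ports $<o$.

To \emph{reduce} a rule, choose one of its classes $(o',f)$ and a legal descending rule $o'\to U$, and substitute $U$ for all leaves of that class. A rule is \emph{critical} if it is illegal and all its one-step reductions are legal.

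A refutation is \emph{simple} for an illegal rule if exactly one vertex is labeled by this rule, all other vertices are labeled by legal rules, and the leaves of that vertex that carry the same port have the same link.
\end{defi}

Reductions of legal rules are legal by (Closure). To a rule, associate the finite multiset of the ports of its classes. A reduction removes one element and adds only smaller ones. The multiset order over a well-order is well-founded, so \emph{every illegal rule reduces to a critical one in finitely many steps}.

\begin{lem}[Single use]\label{lem:key}
Every critical rule has a simple refutation.
\end{lem}

We prove this by induction on the source. Passing to ports of smaller range is in the spirit of Wilke's induction for counter-free automata~\cite{Wil99}.

\subsection{Proving Lemma~\ref{lem:key}}

Let $o\to B$ be critical. In this subsection, $T[U]$ and $T^\omega$ refer to the port $o$.

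\begin{lem}\label{lem:petal}
The rule $o\to B$ is a petal.
\end{lem}

\begin{proof}
Suppose that it has a class $(o',f)$ with $o'>o$. Take a uniform refutation over $\K\cup\{o\to B\}$. At a vertex labeled $o\to B$, all leaves of this class are linked to one vertex. Unfold the latter up to the vertices with source $<o'$. Only sources $\ge o'$ are involved, so we get a legal descending rule. Substituting it for the class is a reduction of $o\to B$, hence legal. Doing this at every vertex labeled $o\to B$ gives a refutation over $\K$, a contradiction.
\end{proof}

The next lemma is the only place where aperiodicity is used. It says that a copy of $B$ from which a legal rule can be reached is absorbed into a legal rule.

\begin{lem}[Absorption]\label{lem:absorb}
Assume that $\M_2$ is aperiodic over $\M_1$. Consider a derivation whose vertices have source $o$ and are labeled by $o\to B$ or by legal petals other than $o\to o$. Suppose that exactly the $o$-leaves are linked, and that at each vertex $v$,
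\begin{itemize}
\item $o$-leaves of the same class have the same link;
\item $o$-leaves whose effect is the identity are linked to $v$.
\end{itemize}
Then each vertex unfolds to $o\to E[B^\omega]$ for some legal petal $o\to E$.
\end{lem}

\begin{proof}
Let $V$ be the set of vertices. Call $v\in V$ \emph{settled} if its rule is legal and descending. We settle vertices one at a time without changing their unfoldings. Along the way we add \emph{return vertices}, which are labeled by legal trivial rules $o'\to o$ with $o'<o$ and are linked to $V$.

Suppose first that an unsettled vertex $v$ is labeled by a legal petal $o\to T$. Substitute $T$ repeatedly for the $o$-leaves with identity effect, which are linked to $v$. The result is legal, and each of its $o$-leaves has a non-identity effect. Since $I_o$ lies in a fiber, aperiodicity implies that none of these effects is a permutation. By (Cut), we can relabel all these leaves by smaller ports and send their links through return vertices. This settles $v$.

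Suppose next that $v$ is labeled $o\to B$ and that one of its classes is linked to a settled vertex. Substitute the rule of that vertex for the class. This is a reduction, so the new rule of $v$ is a legal petal. Its $o$-leaves are those of $B$ in the other classes, with their old links. We settle $v$ as in the first case.

When neither case applies, every unsettled vertex of $V$ is labeled $o\to B$ and is linked only to such vertices. It thus unfolds to $B^\omega$, and we take for $E$ a single $o$-leaf. For a settled vertex, let $E$ be its unfolding up to the unsettled vertices of $V$.
\end{proof}

\begin{lem}\label{lem:omega}
The rule $o\to B^\omega$ is illegal.
\end{lem}

\begin{proof}
If $B$ has no $o$-leaf, then $B^\omega=B$. So assume that it has one, and suppose that $o\to B^\omega$ is legal.

Take a refutation over $\K\cup\{o\to B\}$. Unfold the vertices with source $>o$ into the others; by Lemma~\ref{lem:petal}, this changes only legal rules. Bypass the vertices labeled $o\to o$, and apply Lemma~\ref{lem:unif}. Each vertex with source $o$ is now labeled by $o\to B$ or by a legal petal other than $o\to o$.

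We show that each such vertex has a legal unfolding up to the vertices with source $<o$. Relabeling these vertices by those unfoldings then gives a refutation over $\K$, which is impossible.

\medskip\noindent\emph{Stochastic case.}
The vertices $\langle o,m\rangle$, with their links to smaller ports removed, satisfy the assumptions of Lemma~\ref{lem:absorb}. Their unfoldings $E[B^\omega]$ are legal and descending. For any other vertex with source $o$, the unfolding is obtained from its rule by substituting one of these for each class of $o$-leaves. This is a sequence of reductions, nonempty if the rule is $o\to B$. The result is therefore legal.

\medskip\noindent\emph{Deterministic case.}
Trees are now paths, and we write substitution as concatenation. A \emph{loop} is a path $y$ ending in $o$ such that $o\to y$ is a non-trivial rule. Let $\D$ be the set of paths $z$ such that $o\to z$ is legal and descending. We have $B^\omega\in\D$, and $B\D\subseteq\D$ by criticality. For a legal loop $g$, we have $g^\omega\in\D$ and $g\D\subseteq\D$.

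Call \emph{product} a concatenation of copies of $B$ and legal loops. Then $y\D\subseteq\D$ for every product $y$. The unfoldings under consideration have the form $yz$ with $z\in\D$, or $y'y^\omega$, for products $y,y'$. It thus suffices to prove that $y^\omega\in\D$ for every nonempty product $y$.

We use induction on the number of legal factors. Powers of $B$ and single legal loops are covered above. Since $(y_2y_1)^\omega=y_2(y_1y_2)^\omega$, we may rotate products. It remains to show:
\[
\text{if $g$ is a legal loop and $y$ is a product with $y^\omega\in\D$, then $(gy)^\omega\in\D$.}
\]

Suppose that $g$ does not permute $I_o$. By (Cut), relabeling its leaf by some $o'<o$ puts it in $\D$. So the same relabeling puts $yg$ in $\D$. Composing with $o'\to o$ shows that $yg$ is a legal loop. Hence $(gy)^\omega=g(yg)^\omega\in\D$.

Otherwise, choose $n\ge 1$ such that $g^n$ fixes $I_o$ pointwise. A \emph{prefix} is a path $u$ ending in $o$ such that some rule $\iota_s\to u$ is legal. By maximality, an infinite path $z$ is in $\D$ if and only if $uz$ is good for every prefix $u$.

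Fix a prefix $u$. Consider the one-player arena of $\Pl2$ in which $u$ leads to a state with two cycles, $g^n$ and $y$. Once a strategy based on $\M_2$ chooses $g^n$, it does so forever. It therefore produces $uy^\omega$ or some $uy^jg^\omega$, and these paths are good. As one such strategy is optimal for $\Pl2$, the path $u(g^ny^n)^\omega$ is good too. Thus
\begin{equation}\label{eq:power}
(g^ny^n)^\omega\in\D.
\end{equation}

The assumption on $\Pl1$ gives the following principle.
\begin{quote}
$(*)$ Consider a finite graph whose edges are labeled by loops, possibly with exits labeled by infinite paths. If some ultimately periodic walk from a node $0$ produces a path in $\D$, then so does a walk that always makes the same choice at the same node.
\end{quote}
Indeed, otherwise choose for each of the finitely many walks of the second kind a prefix that makes it bad. Attach all these prefixes in front of node $0$, and make their starting points initial. In this one-player arena of $\Pl1$, the state of $\M_1$ is the same at every visit to a node of the graph. So every strategy based on $\M_1$ is bad from some initial state, whereas the given walk is good from all of them. This is a contradiction.

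Now suppose that $(gy)^\omega\notin\D$, so that $(yg)^\omega\notin\D$ as well. Put $z_j=g^j(gy)^\omega$. We claim that no $z_j$ is in $\D$. This holds for $j=0$. If $z_j\notin\D$ and $gz_j\in\D$, then $ygz_j\in\D$. This contradicts $(*)$ for a single node with the edge $yg$ and the exit $z_j$.

Finally, apply $(*)$ to the graph on $\{0,\dots,n\}$ with edges $i\to i+1$ labeled $g$ and $i+1\to i$ labeled $y$. One walk produces $(g^ny^n)^\omega$. The walks that always make the same choice at the same node produce $z_0,\dots,z_{n-1}$. This contradicts~\eqref{eq:power}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We argue by induction on $o$. If $o$ is initial, then $B$ has no leaf by Lemma~\ref{lem:petal}. No link enters a vertex with an initial source, so a refutation over $\K\cup\{o\to B\}$ has this rule at its root. The root alone is a simple refutation.

Let $o$ be non-initial. By Lemma~\ref{lem:omega}, there is a refutation over $\K\cup\{o\to B^\omega\}$. Unfold each vertex with source $<o$ up to the vertices with source $<o$. Since $o\to B^\omega$ is descending, we get a refutation all of whose rules have the form
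\begin{equation}\label{eq:form}
o'\to E[B^\omega],\qquad\text{where $o'<o$, the rule $o'\to E$ is legal, and its leaves are $\le o$.}
\end{equation}
One of them is illegal. We claim that some rule of the form~\eqref{eq:form} is critical.

In the deterministic case, the illegal rule is already critical. Indeed, $E$ must end in $o$. If $B$ ends in $o$ or has no leaf, then $E[B^\omega]$ has no leaf and no reduction. Otherwise $B^\omega=B$, and each reduction has the form $E[B']$ for a reduction $B'$ of $B$, so it is legal.

In the stochastic case, it is enough to show that reductions preserve the form~\eqref{eq:form}. Consider the reduction of a class $(o'',f)$ by $o''\to U$, where necessarily $o''<o$. Build a derivation with one vertex for each map $h\colon I_{o'}\to I_o$ induced by a word. Label it by $B$, with $U$ substituted for the leaves of all classes $(o'',g)$ such that $g\circ h=f$. This label is either $o\to B$ or, by criticality, a legal petal. Its $o$-leaves are those of $B$, and we link those with effect $g$ to the vertex $g\circ h$.

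By Lemma~\ref{lem:absorb}, vertex $h$ unfolds to $E_h[B^\omega]$ for a legal petal $o\to E_h$. Let $E'$ be obtained from $E$ by substituting $U$ for its leaves of class $(o'',f)$, and $E_h$ for its leaves of class $(o,h)$, for each $h$. Then $o'\to E'$ is legal, and the reduced rule is $o'\to E'[B^\omega]$. The claim follows.

By induction, a critical rule $o'\to E[B^\omega]$ has a simple refutation. Replace its illegal vertex by two vertices, labeled $o'\to E$ and $o\to B$, with the incoming links entering the first. Link all $o$-leaves of both to the second. Link every other leaf as before, which is possible because the old links depended only on the port. The unfolding of the root is unchanged, and the refutation is simple for $o\to B$.
\end{proof}

\subsection{From simple refutations to strategies}

For main ports $p,q$ with the same location and range, write $p\succeq q$ if $p\to T$ is legal for every non-trivial legal rule $q\to T$. This is a preorder.

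\begin{lem}\label{lem:total}
The preorder $\succeq$ is total on the main ports with a given location and range.
\end{lem}

\begin{proof}
Suppose not. There are non-trivial trees $T,T'$ such that $q\to T$ and $p\to T'$ are legal, while $p\to T$ and $q\to T'$ are illegal.

Reduce $p\to T$ to a critical rule $p\to B$. The rule $q\to B$ is legal. Take a simple refutation for $p\to B$, with illegal vertex $v$. Let $\iota_s\to E$ be the unfolding of its root up to $v$. Let $R$ be the tree obtained by unfolding $v$ up to the returns to $v$. Then $\iota_s\to E$ and $q\to R$ are legal, all their leaves are $p$-leaves, and $R$ is non-trivial. Moreover $E[R^\omega]$ is bad, where substitution now refers to $p$.

Take also a refutation $D$ over $\K\cup\{q\to T'\}$, and let $J$ be the set of its vertices labeled $q\to T'$. View $D$ as a finite Markov chain. Its states are the vertices with non-trivial rules and the proper linked subtrees that are not leaves. A leaf, or a vertex with a trivial rule, stands for the first non-trivial vertex reached along the links. We turn this chain into a one-player arena of $\Pl1$. For each $j\in J$:
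\begin{itemize}
\item add a second action at $j$, which runs a fresh copy of $R$ whose leaves lead back to $j$;
\item add a fresh copy $E_j$ of $E$ whose leaves lead to $j$.
\end{itemize}
The initial states are the root of $D$ and the roots of the $E_j$.

From each initial state, $\Pl1$ can obtain a good outcome as follows. On arriving at $j$ through a leaf of $D$, which is a $q$-leaf, run $R$. On arriving through a leaf of $R$ or $E_j$, which is a $p$-leaf, run $T'$. The resulting tree is the unfolding of a derivation over $\K$, so it is good.

Hence an optimal pure strategy based on $\M_1$ is good from all initial states. Every history that ends in some $j\in J$ leads $\M_1\otimes\M_2$ into $I_p=I_q$, which is a fiber. So this strategy makes a fixed choice at each $j$. If it chooses $R$ at some $j$, then from the root of $E_j$ it produces the bad tree $E[R^\omega]$. If it chooses $T'$ at every $j$, then from the root of $D$ it produces the bad unfolding of $D$. Both are impossible.
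\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each state $s$ and each fiber $F$, choose $m(s,F)\in F$ such that the port $(s,m(s,F))$ is least for $\succeq$ among the ports $(s,m)$ with $m\in F$. Let $\sigma$ play $\sigma^*(s,m(s,F))$ in state $s$ when the memory lies in $F$. This strategy is pure and based on $\M_1$.

Let $\tau$ be a pure strategy of $\Pl2$ based on $\M_1\otimes\M_2$. We obtain the play of $\sigma$ against $\tau$ from a derivation over $\K$. It has a vertex for each main port $p$ and each actual memory state $m'\in I_p$. If $p$ has location $s$, let $a$ be the action that $\sigma$ or $\tau$ plays in $s$ with memory $m'$. Label the vertex by the one-step rule of $(s,m(s,I_p))$ for $a$, with its source changed to $p$. This rule is legal by the choice of $m(s,I_p)$. Link its leaves to the vertices with memory $m'\cdot\col(s,a)$. For an initial state $s$, use $\iota_s\to(s,m_0)$ at the root. Since $\K$ is safe,
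\begin{equation}\label{eq:guarantee}
\mu_s\pref\Pc_s^{\sigma,\tau}\qquad\text{for every initial state $s$.}
\end{equation}

Fixing $\sigma$ in the product of the arena with $\M_1$ gives a one-player arena of $\Pl2$. There, $\Pl2$ has a pure optimal strategy based on $\M_2$. So~\eqref{eq:guarantee} holds for all $\tau$ of type $\X$. We also have $\Pc_s^{\sigma',\tau^*}\pref\mu_s$ for all $\sigma'$ of type $\X$. Thus $(\sigma,\tau^*)$ is an $\X$-equilibrium, and $\sigma$ is $\X$-optimal. As the arena was arbitrary, Theorem~\ref{thm:known}(2) gives subgame perfect strategies.

Under the symmetric assumption, the same argument gives a pure strategy of $\Pl2$ based on $\M_2$ that keeps every outcome at most $\mu_s$. Together with $\sigma$, it forms an $\X$-equilibrium.
\end{proof}

\subsection{Discussing the assumptions}

Some assumption on the opponent is necessary, as an example of Kozachinskiy~\cite{Koz22b} shows. Colors are elements of the free group on $a,b$, and $\Pl1$ wins if the partial products take infinitely many values. Memoryless strategies suffice in its one-player deterministic arenas. Now let $\Pl1$ repeatedly choose a generator, and let $\Pl2$ choose its exponent $\pm1$. Alternating between $a$ and $b$ wins, but no pure memoryless strategy does.

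In the stochastic case, Theorem~\ref{thm:main} gives a bound even when $\M_2$ is not aperiodic over $\M_1$. One applies it with $\M_1\otimes\mathcal N$ in place of $\M_1$, for any $\mathcal N$ such that $\M_2$ is aperiodic over this product. The choice $\mathcal N=\M_2$ always works and gives back the bound of~\cite{BORV23}. If $\M_2=\mathcal N\otimes\mathcal N'$ with $\mathcal N'$ counter-free, the factor $\mathcal N'$ is saved.

\section{$\omega$-regular objectives}\label{sec:reg}

Let $C$ be finite and $W\subseteq C^\omega$ be $\omega$-regular. Player $\Pl1$ maximizes the probability of $W$.

\begin{thm}[One-sided lift]\label{thm:reg}
Let $\cls$ be the class of all deterministic or of all stochastic arenas. For an $\omega$-regular objective, a skeleton suffices for $\Pl1$ in $\cls$ if and only if it suffices for $\Pl1$ in its one-player arenas of $\cls$.
\end{thm}

The one-player property is characterized by monotony and selectivity in~\cite[Section~5]{BORV23}. For $\omega$-regular objectives, these two conditions therefore characterize the skeletons that suffice for a single player in two-player stochastic games. Such a characterization was asked for in the conclusion of~\cite{BORV23}.

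Theorem~\ref{thm:reg} follows from Theorem~\ref{thm:main} and the next lemma. The lemma adapts to skeletons the theorem of Newman and Plummer~\cite{NP26} that positional $\omega$-regular languages are star-free.

\begin{lem}\label{lem:reg}
Suppose that $\M$ suffices for $\Pl1$ in its one-player deterministic arenas. Then some skeleton that is aperiodic over $\M$ suffices for $\Pl2$ in its one-player stochastic arenas.
\end{lem}

We use the following classical fact~\cite{Arn85,Per84,Tho81}. Let $L$ be $\omega$-regular. Suppose that, for some $k$, all words $x,y$ and all nonempty words $u,z$,
\begin{equation}\label{eq:aper}
xu^kyz^\omega\in L\iff xu^{k+1}yz^\omega\in L,
\qquad
x(u^ky)^\omega\in L\iff x(u^{k+1}y)^\omega\in L.
\end{equation}
Then $L$ is recognized by a counter-free complete deterministic Muller automaton.

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Since $W$ is recognized by a congruence of finite index, there is $k\ge2$ with the following property. Replacing factors $u^a$ by $u^b$, where $a,b\ge k$ and $a\equiv b\pmod k$, never changes membership in $W$, even at infinitely many disjoint places. Let $x$ lead $\M$ from its initial state to $n$, and let $u,v$ be nonempty words with $n\cdot u=n\cdot v=n$.

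\smallskip
(i) \emph{For ultimately periodic $z$, membership of $xu^az$ in $W$ does not depend on $a\ge k$.}
Otherwise, by periodicity, membership is lost from some $a$ to $a+1$ and gained from some $b$ to $b+1$. Let two initial states lead, by $xu^a$ and $xu^b$, to one state where $\Pl1$ chooses between $z$ and $uz$. Both initial states are winning, but they require different choices in the same memory state. This is a contradiction.

\smallskip
(ii) \emph{Membership of $x(u^av)^\omega$ in $W$ does not depend on $a\ge k$.}
Suppose that it holds for $a$ and fails for $b$. For $0\le r<k$, choose $c_r,d_r\ge k$ with $c_r\equiv r(a-b)$ and $d_r\equiv b-c_r$ modulo $k$. Put $y_r=u^{c_r}vu^{d_r}$. Let $x$ lead to a state of $\Pl1$ with the cycles $y_0,\dots,y_{k-1}$. A strategy based on $\M$ produces some $xy_r^\omega$. In this word, the exponents between consecutive copies of $v$ are congruent to $b$, so it is not in $W$, using (i) for the first exponent. In $x(y_0\cdots y_{k-1})^\omega$, they are congruent to $a$, so this word is in $W$. This is again a contradiction.

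\smallskip
Let $L$ be the language of the runs $(n_0,c_0)(n_1,c_1)\cdots$ of $\M$ on the words of $W$. It is $\omega$-regular over the finite alphabet of reachable transitions. As $k\ge2$, in each equivalence of~\eqref{eq:aper} one word is a run if and only if the other is. In that case $u$ is a cycle of $\M$, and so is $y$ in the second equivalence, unless it is empty. Hence (i) and (ii) give~\eqref{eq:aper}. Let $\mathcal Q$ be a counter-free deterministic Muller automaton for $L$.

Let $\M_2$ run $\M$, feed its transitions to $\mathcal Q$, and maintain a latest appearance record~\cite{GH82}. This is a list of the states of $\mathcal Q$ in which each visited state is moved to the front. In the product of an arena with $\M_2$, the objective becomes a parity objective. Pure memoryless strategies are optimal there~\cite{CJH04}, so $\M_2$ suffices for $\Pl2$.

Finally, let $(n,q,\ell)$ be a reachable state of $\M_2$ that is fixed by $w^j$, with $n\cdot w=n$. Each reading of $w$ feeds the same word to $\mathcal Q$. As $\mathcal Q$ is counter-free, $q$ is fixed by $w$. Each reading of $w$ then visits the same sequence of states of $\mathcal Q$. Moving a sequence of states to the front twice has the same result as doing it once, so $\ell$ is fixed by $w$ as well. Thus $\M_2$ is aperiodic over $\M$.
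\end{proof}

Kopczy\'nski~\cite{Kop06} asked whether prefix-independent objectives that are memoryless for one player are closed under union. In finite deterministic arenas, this is false in general~\cite{Koz22b} and true for $\omega$-regular objectives~\cite{CO24,CO25}. We obtain the stochastic counterpart, with $\X=\mathsf G$.

\begin{cor}[Unions]\label{cor:union}
Let $W_1,W_2$ be prefix-independent and $\omega$-regular. Suppose that $\mathcal N_i$ suffices for $\Pl1$ for $W_i$ in its one-player stochastic arenas. Then $\mathcal N_1\otimes\mathcal N_2$ suffices for $\Pl1$ for $W_1\cup W_2$ in all stochastic arenas.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:reg}, it is enough to consider a one-player arena. We work in its product with $\mathcal N_1\otimes\mathcal N_2$. By Theorem~\ref{thm:known}(2) and prefix-independence, there is a pure memoryless strategy $\sigma_i$ that is optimal for $W_i$ from every state of the product. Let $Z_i$ be the set of states from which it wins almost surely. It never leaves $Z_i$.

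Take a finite-memory optimal strategy for $W_1\cup W_2$, and form the product of its Markov chain with deterministic parity automata for $W_1$ and $W_2$. In each bottom component, each $W_i$ has probability $0$ or $1$. So the value of $W_1\cup W_2$ is at most the maximal probability of reaching $Z_1\cup Z_2$. This bound is attained by playing $\sigma_1$ on $Z_1$, $\sigma_2$ on $Z_2\setminus Z_1$, and a pure memoryless optimal reachability strategy elsewhere.
\end{proof}

\begin{exa}
Let $W_c$ be the set of words with finitely many factors $cc$, and let $W=\bigcup_{c\in C}W_c$.

In a one-player arena, the value of $W_c$ is the maximal probability of reaching the set $Z$ of states from which $cc$ can be avoided surely. This follows by considering bottom components as above. In each state of $Z$, play an action that avoids $cc$ forever even if the previous color was $c$, when there is one. Otherwise play one that does so if it was not. This memoryless choice avoids $cc$, so memoryless strategies suffice for $W_c$. By Corollary~\ref{cor:union}, $\Pl1$ has pure memoryless optimal strategies for $W$ in all stochastic games.

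The lift of~\cite{BORV23} gives at least $|C|$ memory states here, since $\Pl2$ needs that many on a single state with one loop per color. The result of~\cite{GK23} does not apply either. For $C=\{c,d\}$, the losing words $(ccdd)^\omega$ and $(ddcc)^\omega$ can be shuffled into the winning word $(cd)^\omega$, so $W$ is not submixing.
\end{exa}

\section{Conclusion}

When both players have arena-independent finite memory, the presence of an opponent costs no memory in deterministic games. The same holds in stochastic games under an aperiodicity assumption, and in both settings for every $\omega$-regular objective. Two questions remain.
\begin{itemize}
\item Can aperiodicity be dropped in stochastic games? We have neither a proof nor a counterexample. Lemma~\ref{lem:absorb} relies on the fact that a leaf either leaves the memory unchanged or shrinks its range. Our treatment of permutations in Lemma~\ref{lem:omega} uses that a path has at most one leaf.
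\item We have considered the two standard classes of arenas, with pure or general strategies as competitors. The lift of~\cite{BORV23} also covers other classes closed under suitable operations, and optimality among finite-memory strategies. We have not investigated whether the product can be removed in that generality.
\end{itemize}

\appendix

\section{Proof of Lemma~\ref{lem:unif}}\label{app:unif}

Let $D$ be a refutation whose root has source $\iota_s$. We build a one-player arena of $\Pl2$ in $\cls$, with initial state $\iota_s$. Its states are the sources of $D$ and those proper subtrees of the rules of $D$ that are not leaves. A leaf is identified with its port. There are finitely many states, by regularity.

A subtree has a single action. It emits the color of the root of the subtree and moves to the children with the probabilities of the original arena. A port $o$ has one action for each vertex $v$ of $D$ with source $o$. To define it, follow the links from $v$ through trivial rules until a non-trivial rule is reached. We call this finite sequence of vertices the \emph{chain} of the action. The action behaves like the root of the last rule of its chain.

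The children of a node have distinct locations. A history of this arena therefore determines a node in the unfolding of $D$, and this unfolding is produced by a pure strategy. By assumption, some pure strategy $\tau$ based on $\M_2$ is at least as good for $\Pl2$. Its outcome is thus strictly below $\mu_s$.

For each source $o$ and each $m\in I_o$, make a copy of the chain of the action that $\tau$ chooses at $o$ when $\M_2$ is in the second component of $m$. At an unreachable port, choose any action. Call the first vertex of this copy $\langle o,m\rangle$, and give all its vertices the memory state $m$. This state lies in the range of each of their sources, since trivial rules can only enlarge ranges. Keep the links inside the chain. At the last vertex, link the leaves of class $(o',f)$ to $\langle o',f(m)\rangle$.

The result is a derivation of the required form. The unfolding of $\langle\iota_s,m_0\rangle$ is the play of $\tau$, which is bad. So this derivation is a refutation. \qed

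\end{document}
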